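\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\db}{\overline{\partial}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Bergman projections induced by non-radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_\om$ be the Bergman projection induced by a weight $\om$ on the unit disc, neither radial nor smooth in general, and let $K_\om$ be the diagonal of its kernel. We prove that $P_\om$ is bounded on $L^p_\om$ for all $p$ near $2$ whenever some negative power of $(1-|z|^2)K_\om(z)$ is comparable to a superharmonic function. Conversely, this condition follows from boundedness for a single $p\ne2$ under either of two non-degeneracy hypotheses, both of which it implies. These hypotheses cover all radial weights and all weights that are uniformly locally in $A_\infty$, and they cannot be omitted. This extends to non-radial weights the characterization conjectured by Pel\'aez and R\"atty\"a and recently proved by Li and Wang.

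We also obtain an off-diagonal kernel estimate for every weight whose Bergman metric is comparable to the hyperbolic metric, and we show that the estimate known for radial doubling weights fails for a non-radial weight taking only two values.
\end{abstract}

\maketitle

\section{Introduction and main results}

The orthogonal projection onto a weighted Bergman space is defined by Hilbert space geometry, and it has no a priori reason to respect any other $L^p$-norm. Whether it does so decides how much of the theory of duality, Toeplitz operators and Hankel operators survives for $p\ne2$, and this is one of the main reasons for seeking kernel estimates. For radial weights the matter is now settled, thanks to the power series of the kernel. For a general weight there is no such formula. The aim of this paper is to show that the answer can nevertheless be read off from the size of the kernel on the diagonal.

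Let $dA$ be normalized area measure on the unit disc $\D$. For $\om\ge0$ we write $L^p_\om=L^p(\om\,dA)$, and $A^p_\om$ for its subspace of analytic functions. By a \emph{weight} we mean any non-negative locally integrable $\om$ such that $A^2_\om\ne\{0\}$ and the point evaluations on $A^2_\om$ are locally uniformly bounded. Let $B^\om_z$ be the reproducing kernels and $P_\om f(z)=\langle f,B^\om_z\rangle_{L^2_\om}$ the Bergman projection. Boundedness on $L^p_\om$ refers to its restriction to $L^2_\om\cap L^p_\om$. The function
$$
K_\om(z)=B^\om_z(z)=\sup\left\{|f(z)|^2:\|f\|_{A^2_\om}\le1\right\}
$$
is strictly positive, because zeros can be divided out.

A radial weight belongs to $\DD$ if its moments $\om_x=\int_0^1r^x\om(r)\,dr$ satisfy $\om_x\lesssim\om_{2x}$ for $x\ge1$. Equivalently, its tail $\widehat\om(r)=\int_r^1\om(t)t\,dt$ satisfies $\widehat\om(r)\lesssim\widehat\om(\frac{1+r}2)$. Dostani\'c~\cite{D} asked which radial weights induce a projection bounded on $L^p_\om$. Pel\'aez and R\"atty\"a~\cite{PR} proved that $\om\in\DD$ suffices for all $1<p<\infty$, and conjectured that it is necessary for boundedness with some $p\ne2$. Pennanen, R\"atty\"a, Wang and Wu~\cite{PRWW} showed that $\DD$ is characterized by the estimate
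\begin{equation}\label{radial}
|B^\om_z(\zeta)|\lesssim\frac1{|1-\overline z\zeta|\,\om_{2/|1-\overline z\zeta|}},\quad z,\zeta\in\D,
\end{equation}
and also by its restriction to the diagonal. That result is our starting point. Li and Wang~\cite{LW} proved the conjecture, and two-weight versions followed in~\cite{DHWW,RW}. In all these works the weight inducing the kernel is radial.

To find a substitute for $\DD$, define the \emph{tail function} of an arbitrary weight by
$$
\tau_\om(z)=\frac1{(1-|z|^2)K_\om(z)},\quad z\in\D,
$$
and consider two models. If $\om\in\DD$, then $\tau_\om(z)\asymp\widehat\om(|z|)$, and doubling says that a small power of $\widehat\om$ is comparable to a concave function. If $\om=|e^h|^2$ with $h$ analytic, then $\tau_\om=(1-|z|^2)|e^h|^2$, and a small power of it is superharmonic exactly when $h$ is a Bloch function. We will see that this common feature is the general criterion.

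For its necessity we have to exclude certain degenerate weights, and either of the following two properties will do. Put
$$
\kappa_\om(z)=(1-|z|^2)^2\,\partial\db\log\frac1{\tau_\om(z)},
$$
so that the Bergman metric of $\om$ is $(1+\kappa_\om)(1-|z|^2)^{-2}|dz|^2$. One always has $\kappa_\om\ge0$, and we write $\om\in\GG$ if $\kappa_\om$ is bounded. We write $\om\in\EE$ if the inequality
\begin{equation}\label{Eq}
|f(z)|^q\lesssim K_\om(z)\|f\|_{L^q_\om}^q,\quad z\in\D,\quad f\in A^2_\om,
\end{equation}
which is trivial for $q=2$, holds for each $q$ in some neighborhood of $2$. Every radial weight belongs to $\EE$. Every weight satisfying an $A_\infty$-condition uniformly on hyperbolic discs of a fixed radius belongs to $\GG$; see Proposition~\ref{classes}. Our main result reads as follows.

\begin{theorem}\label{main}
For an arbitrary weight $\om$, the following statements are equivalent:
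\begin{enumerate}
\item[\rm(i)] $\tau_\om^\e$ is comparable to a superharmonic function on $\D$ for some $\e>0$;
\item[\rm(ii)] there is $p\in(1,\infty)\setminus\{2\}$ such that
$$
\|B^\om_z\|_{L^q_\om}^q\lesssim K_\om(z)^{q-1},\quad z\in\D,\quad q\in\{p,p'\};
$$
\item[\rm(iii)] $P_\om$ is bounded on $L^p_\om$ for some $p\in(1,\infty)\setminus\{2\}$, and $\om\in\EE\cup\GG$;
\item[\rm(iv)] $P_\om$ is bounded on $L^p_\om$ for all $p$ in a neighborhood of $2$, and $\om\in\EE\cap\GG$.
\end{enumerate}
\end{theorem}

Thus (i) is sufficient for every weight, and it is necessary for every weight in $\EE\cup\GG$. It involves only the order of magnitude of $K_\om$, which one can find from a mean value inequality and a test function.

The form of the theorem is dictated by three examples in Section~\ref{sec4}. First, the condition $\om\in\EE\cup\GG$ cannot be removed from (iii). Second, the naive analogue of doubling is not enough: $\om$ and $K_\om$ may both be essentially constant on hyperbolic discs while $P_\om$ is bounded only for $p=2$. Third, the theorem does not identify the full interval of exponents, and no condition on the order of magnitude of $K_\om$ can do so. Indeed, for each $p>4$ there is a weight $\om\asymp1$ whose projection is unbounded on $L^p$.

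To prove necessity, we show that the fluctuations of $\log\tau_\om$ along Brownian paths are controlled by its drift, and then use a gambler's ruin argument. Sufficiency is harder, because $\om$ may vanish on large sets and no curvature condition is available for $\db$-estimates. We construct from $\kappa_\om$ a regular weight $\sigma$, and we prove that $\om$, after division by an analytic factor, gives the same norm as $\sigma$ on its Bergman space. Weighted estimates for the projection then come from an explicit solution of the $\db$-equation.

Several ingredients are borrowed. The analytic factor is built from the kernel Luecking~\cite{Lu} used for zero sets. Localization by slowly varying cut-offs is in the spirit of Sj\"ostrand~\cite{Sj}. Twisting a Bergman projection by a small power of a superharmonic function is an idea of Berndtsson and Charpentier~\cite{BC}. We also use the arguments of~\cite{CR,CJR,Le} on maximal functions and the factorization of weights. Curvature differences like $\kappa_\om$ govern the similarity problem in~\cite{KT}.

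The earlier non-radial results known to us concern special classes. For $\om=|g|^2$ with $g$ analytic and zero-free the kernel is explicit, and the problem reduces to the Bekoll\'e--Bonami theorem~\cite{BB}; see~\cite{H2,Z}. Bekoll\'e--Bonami weights with additional regularity are considered in~\cite{ATTZ}. For exponential weights with regular Laplacian, kernel estimates give boundedness on the differently weighted spaces $L^p(\om^{p/2}dA)$; see~\cite{HLS,HWZ}. Hedenmalm~\cite{H} obtained off-diagonal bounds for logarithmically subharmonic weights. Our second result gives an off-diagonal bound with no regularity or convexity of $\om$.

\begin{theorem}\label{offdiag}
Let $\om\in\GG$. There are $C,\delta>0$, depending only on $\sup\kappa_\om$, such that
\begin{equation}\label{off}
|B^\om_z(\zeta)|^2\le\frac{C}{|1-\overline z\zeta|^2\tau_\om(z)\tau_\om(\zeta)}
\exp\left(-\delta\int_{[z,\zeta]}\kappa_\om\,ds\right),\quad z,\zeta\in\D,
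\end{equation}
where $[z,\zeta]$ is the hyperbolic geodesic segment and $ds=2|dw|/(1-|w|^2)$. Moreover, $\om=|g|^2\nu$, where $g$ is analytic and zero-free and $P_\nu$ is bounded on $L^p_\nu$ for $|p-2|<\delta$.
\end{theorem}

For the standard weight $(1-|z|^2)^\alpha$ we have $\kappa_\om\equiv\alpha+1$, and the two sides of \eqref{off} are comparable when $\delta=1$. For $\om\asymp1$ we have $\kappa_\om\asymp1$ by Lemma~\ref{diag}, so \eqref{off} gives $|B^\om_0(\zeta)|\lesssim(1-|\zeta|)^{-\gamma}$ for some $\gamma=\gamma(\om)<\frac12$. Example~\ref{two} shows that $\frac12$ cannot be lowered, whereas \eqref{radial} would give $\gamma=0$.

The criterion is easy to verify for non-radial doubling weights. Let $S(a)=\{re^{it}:|a|\le r<1,\ |t-\arg a|\le\frac{1-|a|}2\}$ and $S(0)=\D$ be the Carleson squares, and put
$$
e_z(\zeta)=\frac{1-|z|^2}{1-\overline z\zeta},\quad z,\zeta\in\D.
$$

\begin{corollary}\label{cor}
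If $\int_\D|e_z|^N\om\,dA\lesssim1/K_\om(z)$ for some $N>0$, then $P_\om$ is bounded on $L^p_\om$ for all $p$ near $2$. This holds, in particular, if $\om=v\eta$, where $\eta\in\DD$ and, for some $1<m<\infty$ and all Carleson squares $S$,
$$
\left(\int_Sv\eta\,dA\right)\left(\int_Sv^{-\frac1{m-1}}\eta\,dA\right)^{m-1}\lesssim\eta(S)^m.
$$
\end{corollary}

Theorem~\ref{main} is proved in Section~\ref{sec2}, and Theorem~\ref{offdiag} and Corollary~\ref{cor} in Section~\ref{sec3}. Section~\ref{sec4} discusses the classes $\EE$ and $\GG$ and contains the examples.

We close with some notation. The symbols $\lesssim$ and $\asymp$ have their usual meaning, $p'=p/(p-1)$, $\om(G)=\int_G\om\,dA$, and $\|\cdot\|_\om$ is the norm of $L^2_\om$. The base arc of $S(a)$ is $I_a\subset\T$. We put $\varphi_a(z)=\frac{a-z}{1-\overline az}$, $\Delta(a,r)=\{|\varphi_a|<r\}$, $\Delta_a=\Delta(a,\frac12)$ and $v^*(a)=\sup_{\Delta_a}|v|$. A positive function $v$ has \emph{bounded oscillation} if $v^*\lesssim v$. In that case $v\asymp v(a)$ on $\Delta(a,r)$ for each fixed $r<1$.

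\section{Proof of Theorem~\ref{main}}\label{sec2}

We omit the index $\om$ when possible, and write $k_a=B_a/\sqrt{K(a)}$ and $\lambda=\lambda_\om=\log(1/\tau_\om)$. Two changes of weight will be used. If $\om_a=(\om\circ\varphi_a)|\varphi_a'|^2$, then composition with $\varphi_a$ preserves all $L^p$-norms, and
\begin{equation}\label{mob}
B^{\om_a}_z=B^\om_{\varphi_a(z)}\circ\varphi_a,\quad
\tau_{\om_a}=(\tau_\om\circ\varphi_a)|\varphi_a'|,\quad
\kappa_{\om_a}=\kappa_\om\circ\varphi_a.
\end{equation}
If $\om=|g|^2\nu$ with $g$ analytic and zero-free, then
\begin{equation}\label{gauge}
B^\nu_z=\overline{g(z)}gB^\om_z,\quad\tau_\om=|g|^2\tau_\nu,\quad
\kappa_\om=\kappa_\nu,\quad P_\om f=g^{-1}P_\nu(gf).
\end{equation}

\subsection{The diagonal}
Recall that $K(a)\,\partial\db\log K(a)$ is the supremum of $|f'(a)|^2$ over the unit vectors $f\in A^2_\om$ vanishing at $a$. Writing $f=\varphi_ah$, we get
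\begin{equation}\label{extremal}
1+\kappa(a)=\sup_{h\in A^2_\om\setminus\{0\}}\frac{|\langle h,k_a\rangle|^2}{\|\varphi_ah\|_\om^2}.
\end{equation}

\begin{lemma}\label{diag}
Let $\om$ be a weight.
\begin{enumerate}
\item[\rm(a)] $\kappa\ge0$, that is, $\lambda$ is subharmonic.
\item[\rm(b)] If $K$ has bounded oscillation, then $\om\in\GG$, and there is $r_0\in(0,\frac12)$ such that $K(a)\om(\Delta(a,r_0))\lesssim\kappa(a)$ for all $a\in\D$.
\item[\rm(c)] If Theorem~\ref{main}{\rm(i)} holds, then $K$ has bounded oscillation.
\end{enumerate}
\end{lemma}

\begin{proof}
The choice $h=k_a$ in \eqref{extremal} gives
$$
\kappa(a)\ge\|\varphi_ak_a\|_\om^{-2}-1\ge\int_\D(1-|\varphi_a|^2)|k_a|^2\om\,dA,
$$
and (a) follows. If $K$ has bounded oscillation, then all unit vectors are $O(\sqrt{K(a)})$ on $\Delta_a$. By Cauchy's estimates, $\kappa$ is bounded and $|k_a|^2\ge K(a)/4$ on some $\Delta(a,r_0)$. This proves (b).

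For (c), let $L=K\circ\varphi_a/K^*(a)$ and $t=\sqrt{L(0)}$. We must bound $t$ from below, and may assume $t<\frac12$. The Schwarz lemma, applied to each unit vector, gives $\sqrt{L(z)}\le t+4|z|$ for $|z|<\frac12$. By hypothesis there is a positive superharmonic $v$ on $\D$ with $v\asymp L^{-\e}$ on $\Delta_0$. Thus $v\gtrsim t^{-2\e}$ for $|z|\le t$, and the minimum principle in $t<|z|<1$ yields $v\gtrsim t^{-2\e}/\log\frac1t$ on $\Delta_0$. Since $\inf_{\Delta_0}v\asymp1$, we get $t\gtrsim1$.
\end{proof}

The next lemma is a variant of Szeg\H{o}'s extremal argument.

\begin{lemma}\label{outer}
Suppose that \eqref{Eq} holds for some $q>0$, for instance $q=2$. For each $f\in A^2_\om\cap L^q_\om$ there is $O\in H^2$ such that
$$
|f|^q\tau\lesssim|O|^2\ \text{ on }\D,\qquad\|O\|_{H^2}^2\le2\|f\|_{L^q_\om}^q.
$$
\end{lemma}

\begin{proof}
Let $f\not\equiv0$, and let $O$ be the outer function with
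$$
|O(\xi)|^2=\|f\|_{L^q_\om}^q+\int_\D\frac{1-|\zeta|^2}{|\xi-\zeta|^2}|f(\zeta)|^q\om(\zeta)\,dA(\zeta),\quad\xi\in\T.
$$
The function $h=e_z/O$ is bounded and zero-free. As $|h|^2$ is dominated by its Poisson integral, Fubini's theorem gives $\int_\D|h|^2|f|^q\om\,dA\le\|e_z\|_{H^2}^2=1-|z|^2$. Now apply \eqref{Eq} to $fh^{2/q}$ at $z$.
\end{proof}

\subsection{Drift and superharmonicity}
Given $z\in\D$ and an open set $G$ with $z\in G\Subset\D$, let $\E$ denote integration against the distribution of the point where Brownian motion started at $z$ leaves $G$. Write $[h]=h-h(z)$. All estimates involving $\E$ are uniform in $z$ and $G$.

\begin{lemma}\label{drift}
Let $h$ be continuous and subharmonic on $\D$. Then $e^{-\e h}$ is comparable to a superharmonic function for some $\e>0$ if and only if there is $C\ge1$ such that
\begin{equation}\label{D}
\E|[h]|\le C\left(1+\E[h]\right).
\end{equation}
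\end{lemma}

\begin{proof}
The first property gives $\E e^{-\e[h]}\lesssim1$. Hence $\E[h]_-\lesssim1$, and \eqref{D} follows.

Conversely, put $R=2C$, take $G=\{|[h]|<R\}\cap r\D$ with $|z|<r<1$, and let $x$ be the probability of leaving $G$ at a point where $[h]=-R$. By \eqref{D},
$$
(C+1)Rx\le(C+1)\E[h]_-\le C+(C-1)\E[h]_+\le C+(C-1)R(1-x),
$$
so $x\le x_0=\frac12-\frac1{4C}$. Let $r\to1$, and let $Z_t$ be Brownian motion killed on $\T$. We see that, from any starting point, $h(Z_t)$ falls by $R$ before it rises by $R$ with probability at most $x_0$.

Let $X_n$ be the number of rises minus the number of falls among the first $n$ successive changes of size $R$, and put $\theta=x_0/(1-x_0)<1$. By the strong Markov property, $\theta^{X_n}$, set to zero after killing, is a supermartingale. Hence $h(Z_t)$ ever reaches $h(z)-jR$ with probability at most $\theta^j$. If $\theta e^{\e R}<1$, it follows that the expectation $v(z)$ of $\sup_te^{-\e h(Z_t)}$, given $Z_0=z$, satisfies $v\asymp e^{-\e h}$. Finally, $v$ is lower semicontinuous by Fatou's lemma, and it dominates its circular means by the strong Markov property.
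\end{proof}

\begin{lemma}\label{peak}
Suppose that \eqref{Eq} holds for some $q>0$. If $f\in A^2_\om$, $f(z)=1$ and $\|f\|_{L^q_\om}^q\lesssim1/K(z)$, then
$$
\E\big|q\log|f|-[\lambda]\big|\lesssim1+\E[\lambda].
$$
\end{lemma}

\begin{proof}
Let $Y=q\log|f|-[\lambda]$. Lemma~\ref{outer} and the Poisson majorant of $|O|^2$ give
$$
\E Y_+\le\E e^Y=\frac{\E(|f|^q\tau)}{\tau(z)}\lesssim\frac{\|O\|_{H^2}^2}{(1-|z|)\tau(z)}\lesssim1.
$$
Since $\log|f|$ is subharmonic, $\E Y\ge-\E[\lambda]$. It remains to write $|Y|=2Y_+-Y$.
\end{proof}

\noindent\emph{Proof that {\rm(ii)} implies {\rm(i)}.}
The case $q=p'$ of (ii) and H\"older's inequality give \eqref{Eq} for $q=p$. Thus Lemma~\ref{peak} applies to $f=B_z/K(z)$ both with $q=2$ and with $q=p$. Eliminating $\log|f|$ between the two estimates gives \eqref{D} for $h=\lambda$, and Lemma~\ref{drift} yields (i).\hfill$\Box$

\medskip
\noindent\emph{Proof that {\rm(iii)} implies {\rm(ii)} when $\om\in\EE$.}
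By duality and interpolation we may take $p$ so close to $2$ that \eqref{Eq} holds for $q\in\{p,p'\}$. For these $q$,
$$
|\langle f,B_z\rangle|=|P_\om f(z)|\lesssim K(z)^{1/q}\|f\|_{L^q_\om},\quad f\in L^2_\om\cap L^q_\om,
$$
and hence $\|B_z\|_{L^{q'}_\om}\lesssim K(z)^{1/q}$.\hfill$\Box$

\subsection{A normal form}\label{normal}
In this subsection and the next, $\om\in\GG$, and constants depend on $\om$ only through $\sup\kappa$. For $z=r\xi$ with $\xi\in\T$, put
$$
J_n(z)=\int_\D\frac{\kappa(a)\,dA(a)}{(|\xi-a|+1-r)^n},\qquad
\psi=r+rJ_2,\qquad u=e^{-\psi},\qquad\sigma=-\partial_ru.
$$
Since $|1-\overline az|=|\xi-ra|$, we have
\begin{equation}\label{dist}
|1-\overline az|\le|\xi-a|+1-r\le|1-\overline az|+2(1-r)\le3|1-\overline az|.
\end{equation}
Further, $\partial_r\psi=1+J_2+2rJ_3$, and the tangential derivative of $\psi$ is at most $2J_3$ in modulus. Thus $\psi$ is locally Lipschitz, $\psi(0)=0$, and
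\begin{equation}\label{grad}
|\nabla\psi(z)|\asymp\partial_r\psi(z)\asymp1+\int_\D\frac{\kappa(a)\,dA(a)}{|1-\overline az|^3}\lesssim\frac1{1-|z|}.
\end{equation}
In particular, $u$ and $\sigma$ have bounded oscillation, $|\nabla u|\asymp\sigma$, and $\sigma(\D)\le2$.

\begin{lemma}\label{form}
There is a zero-free analytic $g$ such that $\nu=|g|^{-2}\om$ has the following properties:
\begin{enumerate}
\item[\rm(a)] $\tau_\nu\asymp u$;
\item[\rm(b)] $\int_\D v\nu\,dA\lesssim\int_\D v^*\sigma\,dA$ for all measurable $v\ge0$;
\item[\rm(c)] $u(r\xi)=\int_r^1\sigma(t\xi)\,dt$ for almost every $\xi$, and $\sigma(S(z))\asymp(1-|z|)u(z)$;
\item[\rm(d)] for each fixed $N>0$,
$$
|F(z)|\lesssim\frac1{\sigma(S(z))}\int_\D|F||e_z|^N\sigma\,dA,\quad z\in\D,\quad F\in A^2_\nu.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Define
$$
\lambda_0(z)=\int_\D\left(\log|\varphi_a(z)|^2+(1-|a|^2)\frac{1-|az|^2}{|1-\overline az|^2}\right)\frac{\kappa(a)\,dA(a)}{(1-|a|^2)^2}.
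$$
The expression in parentheses equals
$$
\left(\log|\varphi_a(z)|^2+1-|\varphi_a(z)|^2\right)+\frac{|z|^2(1-|a|^2)^2}{|1-\overline az|^2}.
$$
By M\"obius invariance, the first term contributes a bounded function of $z$. By \eqref{dist}, the contribution of the second differs from $rJ_2$ by at most a constant times $\int_\D(1-r)|1-\overline az|^{-3}dA(a)\lesssim1$. Hence $\lambda_0=\psi+O(1)$. The term added to $\log|\varphi_a|^2$ in the definition is harmonic in $z$, so $\partial\db\lambda_0=\partial\db\lambda$. Choose $g$ with $\log|g|^2=\lambda_0-\lambda$. Then $\lambda_\nu=\lambda_0$ by \eqref{gauge}, which proves (a).

By (a), $K_\nu$ has bounded oscillation. Lemma~\ref{diag}(b), applied to $\nu$, and \eqref{grad} give
\begin{align*}
\nu(\Delta_z)&\lesssim\frac1{(1-|z|)^2}\int_{\Delta(z,4/5)}\nu(\Delta(a,r_0))\,dA(a)\\
&\lesssim\frac{u(z)}{1-|z|}\int_{\Delta(z,4/5)}\kappa\,dA\lesssim(1-|z|)^2\sigma(z).
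\end{align*}
By Fubini's theorem $\int v\nu\,dA\lesssim\int v^*(z)\nu(\Delta_z)(1-|z|)^{-2}dA(z)$, and (b) follows.

Let $F\in A^2_\nu$. Lemma~\ref{outer}, applied to $z^nF$, gives
$$
r^{2n}\int_\T|F(r\xi)|^2u(r\xi)\,|d\xi|\lesssim\|z^nF\|_\nu^2.
$$
Letting first $r\to1$ and then $n\to\infty$, we obtain
\begin{equation}\label{vanish}
\lim_{r\to1}\int_\T|F(r\xi)|^2u(r\xi)\,|d\xi|=0.
\end{equation}
By (b) we may take $F=1$. Since $u$ decreases along radii, it tends to zero along almost every radius. This gives the first part of (c), and the second follows by integration over $I_z$.

Finally, apply the Cauchy--Green formula to $Fe_z^Nu$ on $r\D$. The boundary term tends to zero by \eqref{vanish}, so
$$
|F(z)|u(z)\lesssim\int_\D\frac{|F(\zeta)||e_z(\zeta)|^N\sigma(\zeta)}{|z-\zeta|}\,dA(\zeta).
$$
Outside $\Delta_z$ we have $|z-\zeta|\gtrsim1-|z|$. The integral over $\Delta_z$ is at most a constant times $(1-|z|)\sigma(z)F^*(z)\lesssim(1-|z|)^{-1}\int_{\Delta(z,3/4)}|F|\sigma\,dA$, by subharmonicity. This proves (d).
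\end{proof}

By (c) and the bounded oscillation of $u$, the weight $\sigma$ is doubling on Carleson squares. That is, there is $N_0$ such that for $t\ge2$ the set $\{\zeta:|1-\overline z\zeta|\le t(1-|z|)\}$ lies in a square $S$ with $\sigma(S)\lesssim t^{N_0}\sigma(S(z))$. Let
$$
Mh(z)=M_\sigma h(z)=\sup_{S\ni z}\frac1{\sigma(S)}\int_S|h|\sigma\,dA
$$
be the H\"ormander maximal function. Summing over $t=2^j$ gives
\begin{equation}\label{tails}
\int_\D|h||e_z|^N\sigma\,dA\lesssim\sigma(S(z))Mh(z),\quad N>N_0.
\end{equation}
If $\mu(S)\lesssim\sigma(S)$ for all squares, then Vitali's lemma for the base arcs shows that $M:L^1_\sigma\to L^{1,\infty}_\mu$ is bounded. By interpolation, so is $M:L^2_\sigma\to L^2_\mu$.

\subsection{Weighted estimates for $P_\nu$}
Call a real locally Lipschitz function $b$ \emph{admissible} if it is non-decreasing along radii and
$$
(1-|z|)|\nabla b(z)|\lesssim1,\qquad\int_S|\nabla b|u\,dA\lesssim\sigma(S)
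$$
for almost all $z$ and all squares $S$. The function $\psi$ is admissible. If $b$ is admissible, then so is $\min\{b,n\}$, with the same constants. Every admissible $b$ satisfies
\begin{equation}\label{growth}
e^{b(z)-b(\zeta)}\lesssim|e_z(\zeta)|^{-C},\quad z,\zeta\in\D.
\end{equation}
Indeed, let $t=\min\{1,|1-\overline z\zeta|\}$, and let $z',\zeta'$ be the points of modulus $1-t$ on the radii through $z,\zeta$. Then $|z'-\zeta'|\le3t$, and
$$
b(\zeta)\ge b(\zeta')\ge b(z')-C\ge b(z)-C\log\frac t{1-|z|}-C.
$$

\begin{lemma}\label{logM}
For each non-zero $h\in L^1_\sigma$ there is an admissible $b$ with $e^b\asymp Mh$. All constants are independent of $h$.
\end{lemma}

\begin{proof}
Let $d_a(\zeta)=|\zeta-a|+2(1-|\zeta|)\asymp|1-\overline a\zeta|$, and define $b$ by
$$
e^{b(\zeta)}=\sup_{a\in\D}\left(\frac{1-|a|}{d_a(\zeta)}\right)^{N_0}\frac1{\sigma(S(a))}\int_{S(a)}|h|\sigma\,dA.
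$$
Doubling gives $e^b\asymp Mh$. Since $|\nabla d_a|\le3$ and $\partial_rd_a\le-1$, the functions $\beta=-N_0\log d_a$ satisfy $|\nabla\beta|\le3\partial_r\beta$ and $(1-|\zeta|)|\nabla\beta|\le2N_0$ almost everywhere. These constraints on the gradient pass to finite maxima and, being convex, to locally uniform limits. Hence they hold for $b$. By Lemma~\ref{form}(c) and Fubini's theorem,
$$
\int_{S(z)}|\nabla b|u\,dA\le3\int_{S(z)}(\partial_rb)u\,dA\lesssim\int_{S(z)}\big(1+(b-b(z))_+\big)\sigma\,dA.
$$
On $S(z)$ we have $Mh\lesssim Mh(z)+M(h1_{S'})$, where $S'$ is a fixed enlargement of $S(z)$. The weak type inequality therefore gives $\sigma(S(z)\cap\{b>b(z)+t\})\lesssim e^{-t}\sigma(S(z))$, which finishes the proof.
\end{proof}

From now on the constants of admissibility are fixed so as to cover $\psi$ and the functions of Lemma~\ref{logM}. For a large fixed integer $N$, put
$$
Th(z)=\int_\D\frac{e_\zeta(z)^N}{z-\zeta}h(\zeta)\,dA(\zeta).
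$$

\begin{lemma}\label{dbar}
Let $b$ be admissible, $\mu=|\nabla b|u$ and $0\le t\le1$. If $|h|\le v|\nabla b|e^{tb}$ with $v\ge0$ locally bounded, then
$$
\|e^{-tb}Th\|_{\nu+\sigma}\lesssim\|v\|_\mu+\|v^{**}\|_\sigma.
$$
When the right-hand side is finite, $\db Th=h$.
\end{lemma}

\begin{proof}
Split the integral into the parts over $\Delta_z$ and its complement, where $2|z-\zeta|\ge|1-\overline\zeta z|$. If $N$ is large, \eqref{growth} gives $e^{-tb}|Th|\lesssim v^*+U$, where
$$
U(z)=\int_\D|e_\zeta(z)|^{N_0+1}\frac{v(\zeta)|\nabla b(\zeta)|}{1-|\zeta|}\,dA(\zeta).
$$
For $f\ge0$, Lemma~\ref{form}(c) and \eqref{tails} show that
$$
\int_\D Uf\sigma\,dA\lesssim\int_\D v\,Mf\,\mu\,dA\lesssim\|v\|_\mu\|f\|_\sigma.
$$
Thus $\|U\|_\sigma\lesssim\|v\|_\mu$. Since $U^*\lesssim U$, the estimate follows from Lemma~\ref{form}(b). These bounds also show that the integral converges absolutely and is locally bounded. As $e_\zeta(\zeta)=1$, we get $\db Th=h$.
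\end{proof}

The next result is the point at which information on the diagonal turns into information on the whole norm.

\begin{proposition}\label{sampling}
We have $\|F\|_\nu\asymp\|F\|_\sigma$ for all $F\in A^2_\nu$.
\end{proposition}

\begin{proof}
Lemma~\ref{form}(b) and subharmonicity give $\|F\|_\nu\lesssim\|F^*\|_\sigma\lesssim\|F\|_\sigma$. For the converse, let $R$ be large and $G_j=\{jR\le\psi<(j+1)R\}$. The implicit constants below do not depend on $R$. If $H\in A^2_\nu$ and $O$ is given by Lemma~\ref{outer}, then $|H|^2\sigma\lesssim|O|^2\partial_r\psi$. Hence the radial maximal theorem for $H^2$ yields
\begin{equation}\label{layer}
\int_{G_j}|H|^2\sigma\,dA\lesssim R\int_\T\sup_{r}|O(r\xi)|^2\,|d\xi|\lesssim R\|H\|_\nu^2.
\end{equation}
Put $x_j=\int_{G_j}|F|^2\sigma\,dA$ and $y_j=\int_{G_j}|F|^2\nu\,dA$. The sequence $(x_j)$ is bounded by \eqref{layer}, and it vanishes for $j<0$.

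Let $\chi_j=\chi(\psi/R-j)$, where $\chi$ is $1$-Lipschitz, equals $1$ on $[0,1]$ and vanishes outside $(-1,2)$. Put $U_j=T(F\db\chi_j)$. We use Lemma~\ref{dbar} with $b=\psi$, $t=0$ and $v=R^{-1}|F|1_{\{\chi_j>0\}}$. If $R$ exceeds the oscillation of $\psi$ on the discs $\Delta(z,\frac{99}{100})$, then subharmonicity gives
$$
\|U_j\|_{\nu+\sigma}^2\lesssim R^{-2}\sum_{|i-j|\le2}x_i.
$$
Now $H_j=\chi_jF-U_j\in A^2_\nu$, and $F=H_j+U_j$ on $G_j$. By \eqref{layer},
$$
x_j\lesssim R\|H_j\|_\nu^2+\|U_j\|_\sigma^2\lesssim R\sum_{|i-j|\le1}y_i+\frac1R\sum_{|i-j|\le2}x_i.
$$
Multiply by $\rho^j$, where $\frac12<\rho<1$, and sum over $j\ge0$. For a sufficiently large fixed $R$ the last term can be absorbed. Letting $\rho\to1$ gives $\sum_jx_j\lesssim R\|F\|_\nu^2$.
\end{proof}

\begin{proposition}\label{weighted}
There is $\delta>0$ such that, for every admissible $b$ and $f\in L^2_\nu$,
\begin{equation}\label{wL2}
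\int_\D|P_\nu f|^2e^{\delta b}(\nu+\sigma)\,dA\lesssim\int_\D|f|^2e^{\delta b}\nu\,dA.
\end{equation}
Moreover, if $s=2+\delta$, then $P_\nu$ is bounded on $L^s_\nu$ and $\|B^\nu_0\|_{L^s_\nu}\lesssim1$.
\end{proposition}

\begin{proof}
By truncation and monotone convergence we may assume that $b$ is bounded. Let $0<\delta\le1$, $w=e^{\delta b}$, $F\in A^2_\nu$ and $v=|F|w^{1/2}$. Then $\|v\|_\sigma<\infty$ by Proposition~\ref{sampling}. Lemma~\ref{form}(d), \eqref{growth} and \eqref{tails} give $v\lesssim Mv$. Since $Mv$ has bounded oscillation, it follows that
$$
\|v\|_\mu+\|v^{**}\|_\sigma+\|v\|_\nu\lesssim\|v\|_\sigma,\qquad\mu=|\nabla b|u.
$$
Put $U_1=T(F\db w^{1/2})$ and $U_2=T(F\db w)$. Lemma~\ref{dbar}, with $t=0$ and $t=\delta/2$, yields
\begin{equation}\label{errors}
\|U_1\|_{\nu+\sigma}+\|w^{-1/2}U_2\|_{\nu+\sigma}\lesssim\delta\|v\|_\sigma,
\end{equation}
uniformly in $\delta$. Proposition~\ref{sampling}, applied to $w^{1/2}F-U_1\in A^2_\nu$, now gives $\|v\|_\sigma\lesssim\|v\|_\nu+\delta\|v\|_\sigma$. So $\|v\|_\sigma\asymp\|v\|_\nu$ for small $\delta$. Next, $H=wF-U_2\in A^2_\nu$, and $\langle F,H\rangle_\nu=\|v\|_\nu^2-\langle F,U_2\rangle_\nu$. By \eqref{errors} we can fix $\delta$ so small that
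$$
\|v\|_{\nu+\sigma}^2\lesssim|\langle F,H\rangle_\nu|,\qquad
\|w^{-1/2}H\|_{\nu+\sigma}\lesssim\|v\|_{\nu+\sigma}.
$$
If $F=P_\nu f$, then $\langle F,H\rangle_\nu=\langle f,H\rangle_\nu$, and \eqref{wL2} follows from the Cauchy--Schwarz inequality. If $F=B^\nu_0$, then $|\langle F,H\rangle_\nu|=|H(0)|\lesssim w(0)^{1/2}\|w^{-1/2}H\|_\sigma$, because $\sigma\asymp1$ on $\Delta_0$. Thus
\begin{equation}\label{wB}
\int_\D|B^\nu_0|^2e^{\delta b}\sigma\,dA\lesssim e^{\delta b(0)}.
\end{equation}

For non-zero $F\in A^2_\nu$, put $V=\min\{MF,n\}$ and $X=\int_\D V^s\sigma\,dA<\infty$. By Lemma~\ref{logM}, $V\asymp e^b$ for an admissible $b$. The weak type inequality gives $\sigma(\{MF>t\})\lesssim t^{-2}\int_{\{|F|>t/2\}}|F|^2\sigma\,dA$. Multiply by $t^{s-1}$, integrate over $(0,n)$ and use $|F|\lesssim MF$ to obtain
$$
X\lesssim\int_\D|F|^2V^\delta\sigma\,dA.
$$
If $F=P_\nu f$, then \eqref{wL2}, H\"older's inequality and Lemma~\ref{form}(b) give $X\lesssim\|f\|_{L^s_\nu}^2X^{\delta/s}$, that is, $X\lesssim\|f\|_{L^s_\nu}^s$. If $F=B^\nu_0$, then \eqref{wB} gives $X\lesssim MF(0)^\delta\lesssim\|F\|_\nu^\delta\asymp1$. Finally, $\|F\|_{L^s_\nu}^s\lesssim\int_\D(MF)^s\sigma\,dA$, so both claims follow as $n\to\infty$.
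\end{proof}

\subsection{The remaining implications}
Keep the notation of Subsection~\ref{normal}. Call a pair $(p,t)$ \emph{good} if $\|g^tP_\nu f\|_{L^p_\nu}\lesssim\|g^tf\|_{L^p_\nu}$ for all bounded $f$ with compact support. By \eqref{gauge},
\begin{equation}\label{good}
P_\om\text{ is bounded on }L^p_\om\iff(p,\tfrac2p-1)\text{ is good}.
\end{equation}
By interpolation with change of measure~\cite{SW}, the points $(\frac1p,t)$ corresponding to good pairs form a convex set. We know that $(2,0)$ and $(s,0)$ are good.

We also note that $\lambda_\nu=\psi+O(1)$ and \eqref{growth} give $[\lambda_\nu]_-\lesssim1+\log(2/|e_z|)$. The right-hand side is harmonic, and so is $\lambda_\nu-\lambda=\log|g|^2$. Therefore
\begin{equation}\label{Dnu}
\E|[\lambda_\nu]|\le C+\E[\lambda_\nu]=C+\E[\lambda].
\end{equation}

\medskip
\noindent\emph{Proof that {\rm(iii)} implies {\rm(i)} when $\om\in\GG$.}
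By duality we may assume $p<2$. Interpolation between $(p,\frac2p-1)$ and $(s,0)$ gives a good pair $(2,t)$ with $t>0$. For bounded $f$ with compact support we then have $g^tP_\nu f\in A^2_\nu$, and so
$$
|g(z)|^t|\langle f,B^\nu_z\rangle_\nu|\lesssim K_\nu(z)^{1/2}\|g^tf\|_\nu.
$$
Hence $\|(g(z)/g)^tB^\nu_z\|_\nu^2\lesssim K_\nu(z)$. By \eqref{gauge}, both $f_1=B^\om_z/K_\om(z)$ and $f_2=(g(z)/g)^tf_1$ satisfy the hypotheses of Lemma~\ref{peak} with $q=2$. Subtracting the two conclusions gives $\E|[\log|g|]|\lesssim1+\E[\lambda]$. Together with \eqref{Dnu}, this proves \eqref{D} for $\lambda=\lambda_\nu-\log|g|^2$, and (i) follows.\hfill$\Box$

\medskip
\noindent\emph{Proof that {\rm(i)} implies {\rm(ii)} and {\rm(iv)}.}
By Lemma~\ref{diag}, $\om\in\GG$, and $|g|^2=K_\nu/K_\om$ has bounded oscillation. By Lemma~\ref{drift}, $\lambda$ satisfies \eqref{D}. By \eqref{Dnu}, so does the subharmonic function $2\lambda_\nu-\lambda$. After decreasing $\e$, we may therefore assume that $\e\le\frac14$ and that there are superharmonic functions
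$$
v_\pm\asymp\left(u|g|^{\pm2}\right)^\e.
$$
All constants below depend only on those in (i).

\smallskip
\emph{Step 1: a Muckenhoupt condition.}
Let $v=v_\pm$. We first prove a form of Hall's lemma:
\begin{equation}\label{hall}
\left|\left\{\xi\in I_z:\sup_{r\ge|z|}v(r\xi)>tv(z)\right\}\right|\lesssim\frac{1-|z|}t,\quad t\ge1.
\end{equation}
By Vitali's lemma, it suffices to bound $\sum_j(1-|a_j|)$ for finitely many points $a_j\in S(z)$ with $v(a_j)>tv(z)$ and disjoint arcs $I_{a_j}$. The function
$$
\Gamma=\sum_j\min\left\{1,\log_2\frac1{|\varphi_{a_j}|}\right\}\asymp\sum_j(1-|\varphi_{a_j}|^2)
$$
is bounded by an absolute constant, since its $j$th term is dominated by the harmonic measure of $I_{a_j}$. It is harmonic off the closures of the discs $\Delta_{a_j}$ and vanishes on $\T$. On those discs $v\gtrsim tv(z)$, so $v\gtrsim tv(z)\Gamma$ on $\D$ by the minimum principle. Evaluation at $z$ gives $1\gtrsim t\sum_j(1-|a_j|)/(1-|z|)$, proving \eqref{hall}.

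Put $W=|g|^\e$. Then $W^{\pm1}\sigma\asymp v_\pm^{1/2}u^{-\e/2}(-\partial_ru)$. Integrating along radii and using \eqref{hall}, we get
\begin{equation}\label{B2}
\int_{S(z)}W^{\pm1}\sigma\,dA\lesssim u(z)^{1-\frac\e2}\int_{I_z}\sup_{r\ge|z|}v_\pm(r\xi)^{\frac12}\,|d\xi|\lesssim W(z)^{\pm1}\sigma(S(z)).
\end{equation}
The first and last members are in fact comparable, by the Cauchy--Schwarz inequality and the estimate with the opposite sign. In particular, $W^{\pm1}\sigma$ are doubling. As in~\cite{Le}, for every square $S$,
$$
\frac1{\sigma(S)}\int_S|h|\sigma\,dA
\lesssim\frac{\sigma(S)}{(W\sigma)(S)}\inf_SM_{\sigma/W}(hW)
\le\frac1{(W\sigma)(S)}\int_SM_{\sigma/W}(hW)\,\sigma\,dA.
$$
Thus $Mh\lesssim M_{W\sigma}(W^{-1}M_{\sigma/W}(hW))$, and $M$ is bounded on $L^2_{W\sigma}$. By symmetry it is also bounded on $L^2_{\sigma/W}$.

\smallskip
\emph{Step 2: boundedness of $P_\om$.}
By Step 1, the sublinear operator
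$$
\mathcal Rh=W^{-1/2}M(hW^{1/2})+W^{1/2}M(hW^{-1/2})
$$
is bounded on $L^2_\sigma$. Following~\cite{CJR}, put $h=\sum_{j\ge0}(2\|\mathcal R\|)^{-j}\mathcal R^j1$ and $h_\pm=hW^{\pm1/2}\in L^1_\sigma$. Then $Mh_\pm\lesssim h_\pm$. Since $Mh_\mp\gtrsim Mh_\mp(z)$ on $S(z)$, the two-sided form of \eqref{B2} gives
$$
Mh_\pm(z)\ge\frac1{\sigma(S(z))}\int_{S(z)}W^{\pm1}h_\mp\sigma\,dA\gtrsim W(z)^{\pm1}Mh_\mp(z).
$$
Hence $W\asymp Mh_+/Mh_-\asymp e^{b_+-b_-}$, where $b_\pm$ are admissible by Lemma~\ref{logM}.

By \eqref{wL2} and self-adjointness, $P_\nu$ is bounded on $L^2(w\nu\,dA)$ for each of the four functions $w=e^{\delta b_\pm}$ and $w=e^{-\delta b_\pm}$. By~\cite{SW}, the same holds for $w=W^{\pm\delta/2}$. So $(2,t)$ is good for $|t|\le\e\delta/4$. Let $\frac1p=\frac{1-\theta}2+\frac\theta s$. Interpolation with $(s,0)$ shows that $(p,t)$ is good for $|t|\le(1-\theta)\e\delta/4$. For small $\theta>0$ this includes $t=\frac2p-1$. By \eqref{good} and duality, $P_\om$ is bounded on $L^p_\om$ for all $p$ near $2$.

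\smallskip
\emph{Step 3: the kernel estimates.}
Let $1<q<s$ and $|2-q|s\le\e(s-q)$. By \eqref{B2} and Lemma~\ref{form}(b), $\int_\D|g/g(0)|^{\pm\e}\nu\,dA\lesssim1$. Hence \eqref{gauge}, H\"older's inequality and Proposition~\ref{weighted} give
$$
\|B^\om_0\|_{L^q_\om}^q=|g(0)|^{2-2q}\int_\D|B^\nu_0|^q\left|\frac g{g(0)}\right|^{2-q}\nu\,dA
\lesssim|g(0)|^{2-2q}\asymp K_\om(0)^{q-1}.
$$
The weights $\om_a$ in \eqref{mob} satisfy (i) uniformly in $a$, with exponent $\e/2$. Indeed, $|\varphi_a'|^\e$ is comparable to the positive harmonic function $(1-|a|^2)^\e\Re(1-\overline az)^{-2\e}$, and the geometric mean of two positive superharmonic functions is superharmonic. Applying the last estimate to $\om_a$, we get $\|B^\om_a\|_{L^q_\om}^q\lesssim K_\om(a)^{q-1}$ for all $a\in\D$ and all $q$ near $2$. This proves (ii). By H\"older's inequality it also gives $\om\in\EE$, and so (iv) holds.\hfill$\Box$

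\medskip
Since (iv) trivially implies (iii), Theorem~\ref{main} is proved.

\section{Proofs of Theorem~\ref{offdiag} and Corollary~\ref{cor}}\label{sec3}

\noindent\emph{Proof of Theorem~\ref{offdiag}.}
The last assertion follows from Proposition~\ref{weighted} by duality and interpolation. By \eqref{mob} and a rotation, it suffices to prove \eqref{off} for $z=0$ and $\zeta=r\in(0,1)$.

Let $\mathcal S$ be multiplication by $\varphi_r$ on $A^2_\om$, and let $\mathcal D=(I-\mathcal S^*\mathcal S)^{1/2}$. Since $\sigma$ has bounded oscillation, subharmonicity gives $\|F\|_\sigma\lesssim\|\varphi_rF\|_\sigma$ for analytic $F$. Hence $\mathcal S^*\mathcal S\ge c>0$ by Proposition~\ref{sampling}, and \eqref{extremal} yields
$$
\kappa(r)=\langle(\mathcal S^*\mathcal S)^{-1}k_r,k_r\rangle-1\le c^{-1}\|\mathcal Dk_r\|^2.
$$
Any $f\in A^2_\om$ is an orthogonal sum $\gamma k_r+\mathcal Sh$. Here $\|\mathcal Sh\|\lesssim\|\mathcal S^*\mathcal Sh\|=\|\mathcal S^*f\|$ and $|\gamma|\|\mathcal Dk_r\|\le\|\mathcal Df\|+\|\mathcal Sh\|$. As $\kappa$ is bounded, we conclude that
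\begin{equation}\label{coercive}
\kappa(r)\|f\|^2\lesssim\|\mathcal Df\|^2+\|\mathcal S^*f\|^2.
\end{equation}

We apply this to $f_r(\zeta)=k_0(\zeta)\sqrt{1-r^2}/(1-r\zeta)$. The measure $dm=|k_0|^2\om\,dA$ satisfies $\int h\,dm=h(0)$ for $h\in H^\infty$. Taking $h=\frac{1+r\zeta}{1-r\zeta}$ and real parts, we find
$$
\Pi(r):=\|f_r\|^2=1-\int_\D\frac{r^2(1-|\zeta|^2)}{|1-r\zeta|^2}\,dm(\zeta).
$$
Since $2\Re(1-r\zeta)\ge1-r^2|\zeta|^2$, differentiation gives
\begin{equation}\label{Pi}
-\Pi'(r)\ge r\int_\D\frac{(1-|\zeta|^2)(1-r^2|\zeta|^2)}{|1-r\zeta|^4}\,dm(\zeta).
\end{equation}
On the other hand,
$$
\overline{\varphi_r}f_r=\sqrt{1-r^2}\left(\frac{r(1-|\zeta|^2)}{|1-r\zeta|^2}-\frac{\overline\zeta}{1-r\overline\zeta}\right)k_0,
$$
and $k_0\overline\zeta/(1-r\overline\zeta)$ is orthogonal to $A^2_\om$. Therefore
\begin{align*}
\|\mathcal S^*f_r\|^2&\le(1-r^2)\int_\D\frac{r^2(1-|\zeta|^2)^2}{|1-r\zeta|^4}\,dm(\zeta),\\
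\|\mathcal Df_r\|^2&=(1-r^2)^2\int_\D\frac{1-|\zeta|^2}{|1-r\zeta|^4}\,dm(\zeta).
\end{align*}
Adding these, and using \eqref{coercive} and \eqref{Pi}, we get $-\Pi'(r)\ge\delta\frac{2r}{1-r^2}\kappa(r)\Pi(r)$ for some $\delta>0$. Since $\Pi(0)=1$ and $\kappa$ is bounded, $\Pi(r)\lesssim\exp(-\delta\int_{[0,r]}\kappa\,ds)$. Finally, the inequality $|f_r(r)|^2\le K(r)\Pi(r)$ says that $|B_0(r)|^2\tau(0)\tau(r)\le\Pi(r)$.\hfill$\Box$

\medskip
\noindent\emph{Proof of Corollary~\ref{cor}.}
Since $|e_z|\le2$, Lemma~\ref{peak} applies with $q=2$ to both $e_z^N$ and $e_z^{2N}$. Eliminating $\log|e_z|$ gives \eqref{D} for $\lambda$, and so Theorem~\ref{main}(i) holds.

Now let $\om=v\eta$ and $\om'=v^{-1/(m-1)}\eta$. By H\"older's inequality and the hypothesis, $\om(S)\om'(S)^{m-1}\asymp\eta(S)^m$. Thus $\om$ and $\om'$ inherit from $\eta$ the doubling property on Carleson squares. For large $N$ we therefore have $\int|e_z|^N\om\,dA\lesssim\om(S(z))$, and likewise for $\om'$. Apply the elementary bound $|F(z)|^q\eta(S(z))\lesssim\|F\|_{L^q_\eta}^q$, valid for analytic $F$ and $\eta\in\DD$, with $q=2/m$ and $F=fe_z^{n}$, where $n$ is large. H\"older's inequality gives
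$$
|f(z)|^2\eta(S(z))^m\lesssim\|f\|_\om^2\,\om'(S(z))^{m-1}.
$$
Hence $K_\om(z)\lesssim1/\om(S(z))$, as required.\hfill$\Box$

\section{Further discussion}\label{sec4}

We first justify the statements made about $\EE$ and $\GG$.

\begin{proposition}\label{classes}
Every radial weight belongs to $\EE$. A weight belongs to $\GG$ if
$$
\frac1{A(\Delta_a)}\int_{\Delta_a}\om\,dA\lesssim\exp\left(\frac1{A(\Delta_a)}\int_{\Delta_a}\log\om\,dA\right),\quad a\in\D.
$$
\end{proposition}

\begin{proof}
Let $\om$ be radial. The function $\ell(x)=\log(2\om_{x+1})$ is convex on $[0,\infty)$, tends to $-\infty$, and is $o(x)$. Put $\gamma(t)=\sup_{x\ge0}(xt-\ell(x))$. Let $M_q(r,f)$ be the integral means of an analytic $f\not\equiv0$. By Hardy's convexity theorem, for each $t<0$ there is $x\ge0$ such that $M_q^q(r,f)\ge(re^{-t})^xM_q^q(e^t,f)$ for all $r$. Integration gives
\begin{equation}\label{means}
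M_q^q(e^t,f)\le e^{\gamma(t)}\|f\|_{L^q_\om}^q.
\end{equation}
Fix $t=\log|z|\ge-\frac14$. Let $x_0$ attain $\gamma(t)$, and let $L$ be the length of the interval on which $xt-\ell(x)\ge\gamma(t)-1$. By concavity, $xt-\ell(x)\le\gamma(t)+1-|x-x_0|/L$ for all $x\ge0$. Hence
$$
\gamma(t')\le\gamma(t)+1+x_0(t'-t),\quad|t'-t|\le1/L.
$$
As $\gamma(0)=\infty$, this forces $L>1/|t|\ge4$. The interval thus contains at least $L/4$ even integers, and $K_\om(z)=\sum_ne^{2nt-\ell(2n)}\gtrsim Le^{\gamma(t)}$. Apply the mean value inequality to $|f(e^w)|^qe^{-x_0(\Re w-t)}$ on the disc $|w-\log z|<1/L$, and use \eqref{means}. This gives $|f(z)|^q\lesssim Le^{\gamma(t)}\|f\|_{L^q_\om}^q$, which is \eqref{Eq}. The maximum principle covers the remaining $z$.

For the second claim, fix $a$ and normalize the mean of $\om$ on $\Delta_a$ to be $1$. Then the mean of $|\log\om|$ there is bounded. Each $z\in\Delta(a,\frac14)$ is the center of a Euclidean disc $G\subset\Delta_a$ of comparable area. By subharmonicity and Jensen's inequality,
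$$
|h(z)|^2\lesssim\exp\left(\frac1{A(G)}\int_G\log(|\varphi_ah|^2\om)\,dA\right)\lesssim\frac{\|\varphi_ah\|_\om^2}{A(\Delta_a)},\quad h\in A^2_\om.
$$
Integration over $\Delta(a,\frac14)$ gives $\|h\|_\om\lesssim\|\varphi_ah\|_\om$, and $\om\in\GG$ by \eqref{extremal}.
\end{proof}

In particular, we recover the necessity of $\DD$ proved in~\cite{LW}. Indeed, if $\om$ is radial and $P_\om$ is bounded on $L^p_\om$ for some $p\ne2$, then $\om\in\GG$ by Theorem~\ref{main}. In the normal form, $|g|$ is constant and $\sigma$ is radial and doubling. By Proposition~\ref{sampling}, $\om$ and $\sigma$ have comparable odd moments, so $\om\in\DD$.

We turn to the three examples. The first shows that the hypothesis $\om\in\EE\cup\GG$ is needed in Theorem~\ref{main}(iii).

\begin{example}
Let $a_j=1-2^{-j}$, $j\ge1$. Choose disjoint Euclidean discs $G_j$ centered at $a_j$, so small that $|F-F(a_j)|\le\|F\|_{A^1}$ on $G_j$ for all $F$ in the unweighted space $A^1$. Put $\om=1+\sum_j2^{-j}1_{G_j}/A(G_j)$. For analytic $F$ and $1<p<\infty$,
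$$
\|F\|_{L^p_\om}^p\asymp\|F\|_{A^p}^p+\sum_j2^{-j}|F(a_j)|^p.
$$
Thus $K_\om(a_j)\lesssim2^j$. Let $\Theta$ be the interpolating Blaschke product with zeros $a_j$. Testing with $\Theta e_{a_j}^2$ gives $K_\om^*(a_j)\gtrsim4^j$. So (i) fails, by Lemma~\ref{diag}(c).

Let $\Theta_j=\Theta/\varphi_{a_j}$ and $h_j=e_{a_j}^3\Theta_j/\Theta_j(a_j)$. Where $|1-z|\asymp2^{-n}$ we have $|h_j|\lesssim\min\{1,8^{n-j}\}$, and so $\|\sum c_jh_j\|_{A^p}^p\lesssim\sum4^{-j}|c_j|^p$. Also $\sum4^{-j}|F(a_j)|^p\lesssim\|F\|_{A^p}^p$. If $P$ is the unweighted Bergman projection, it follows that
$$
Qf=Pf+\sum_j\left(\frac1{A(G_j)}\int_{G_j}f\,dA-Pf(a_j)\right)h_j
$$
is a bounded projection of $L^p_\om$ onto $A^p_\om$ for all $1<p<\infty$. As in~\cite{KS}, $P_\om(I+Q-Q^*)=Q$, and $I+Q-Q^*$ is invertible on $L^2_\om$. By \v Sneiberg's theorem~\cite{Sn}, it remains invertible on $L^p_\om$, with consistent inverses, for $p$ near $2$. Hence $P_\om$ is bounded for these $p$.
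\end{example}

The next example shows that bounded oscillation cannot replace (i).

\begin{example}
Let $\eta(r)=(1-r)^{-1}(\log\frac e{1-r})^{-2}$, $h(z)=\sum_nz^{2^n}$ and $\om=|e^h|^2\eta$. Then $\tau_\om(z)\asymp|e^{h(z)}|^2/\log\frac e{1-|z|}$. Since $h$ is a Bloch function, $\om$ and $K_\om$ have bounded oscillation, and $\om\in\GG$. By lacunarity, the mean of $(\Re h)_+$ on $|z|=r$ is comparable to $(\log\frac1{1-r})^{1/2}$ as $r\to1$. By Jensen's inequality, the circular means of $\tau_\om^\e$ are unbounded for every $\e>0$. Thus (i) fails, and $P_\om$ is bounded on $L^p_\om$ only for $p=2$.
\end{example}

The last example shows that neither \eqref{radial} nor the full range $1<p<\infty$ survives a bounded non-radial perturbation of the weight $1$.

\begin{example}\label{two}
Let $0<\gamma<\frac12$, and choose $y\in(\frac12,1-\gamma)$. On $(-\frac\pi2,\frac\pi2)$ put $\rho=1+L1_{\{|\theta|>\pi/(4y)\}}$, and let $m(t)=\int e^{-2t\theta}\rho(\theta)\,d\theta$. For large $L$ we have $m(iy)=\int\cos(2y\theta)\rho(\theta)\,d\theta<0<m(0)$. So the entire function $m$ has a zero between $0$ and $iy$.

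Let $w(z)=\log\frac{1+z}{1-z}$ and $\om=\rho(\Im w)$, a weight with only two values. The Paley--Wiener theorem for the strip $w(\D)$ gives
$$
(1-z^2)B^\om_0(z)=c\int_{\mathbb R}e^{itw(z)}\frac{dt}{m(t)},\quad c>0.
$$
Suppose that $|B^\om_0(z)|\lesssim(1-|z|)^{-\gamma}$. Then the Fourier transform of $1/m$ is $O(e^{-(1-\gamma)|x|})$, so $1/m$ extends analytically to $|\Im t|<1-\gamma$. This is a contradiction. In particular, $B^\om_0=P_\om(1/\om)$ is not in $A^{2/\gamma}$, and $P_\om$ is unbounded on $L^{2/\gamma}_\om$.
\end{example}

The endpoints of the interval of boundedness therefore depend on more than the order of magnitude of $K_\om$. We leave open whether the estimates in Theorem~\ref{main}(ii) for a given $p$ imply that $P_\om$ is bounded on $L^p_\om$ for that same $p$.

\end{document}
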